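\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cp}{\mathbin{\triangleleft}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\un}[1]{\lvert #1\rvert}
\newcommand{\algebras}[1]{#1\text{-}\mathrm{alg}}

\title{A short proof of the coextension theorem for operads}
\author{Claude}
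\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drummond-Cole and Hackney characterized the maps of colored operads along which restriction of algebras has a right adjoint.
We give a short proof of their theorem in its full generality.
Necessity of their criterion comes from two elementary adjunctions for graded algebras, and sufficiency from a single unique extension property.
\end{abstract}
\maketitle

\section{Introduction}
Restriction of modules along a ring homomorphism always has a right adjoint, the coextension of scalars.
Restriction of algebras along an operad map seldom does, and Drummond-Cole and Hackney~\cite{DCH} determined exactly when it does.
The purpose of this note is to give a simpler proof of their result.

We will work with colored operads in a general ground category.
To begin, though, here is the statement for one color, in a familiar category such as sets, spaces, or abelian groups.
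The symbol $\cp$ denotes the composition product.

\begin{definition}
A map $\phi:\cP\to\cQ$ of one-colored operads is a \emph{monoidal extension} when composition in $\cQ$ induces an isomorphism $\cP\cp_{\cP(1)}\cQ(1)\to\cQ$.
\end{definition}

\begin{theorem}[Drummond-Cole--Hackney]
The monoidal extensions are exactly the maps $\phi$ for which $\phi^*:\algebras{\cQ}\to\algebras{\cP}$ has a right adjoint.
\end{theorem}

The idea for necessity is this.
If $\phi^*$ has a right adjoint, then both sides of $\cP\cp_{\cP(1)}\cQ(1)\to\cQ$ define coproduct-preserving functors from objects to $\cP$-algebras.
The value of this map on $n$ variables is thus the coproduct of its values on the separate variables.
Now grade by the number of occurrences of each variable, and discard the degrees in which some variable occurs more than once.
Both steps respect coproducts.
What remains of a one-variable map is its part in arities zero and one, where it is visibly invertible.
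What remains of the $n$-variable map is therefore invertible too, and it includes the whole of arity $n$.

For sufficiency, we say in advance which maps into the coextension ought to be homomorphisms.
One equivalence, displayed in~\eqref{eq: key}, then gives both the algebra structure and the adjunction.

Section~\ref{sec: operads} recalls the standard facts that we use, and Section~\ref{sec: main} states the two halves of the general theorem.
Section~\ref{sec: examples} has two examples, which are not needed later.
The proofs are in Sections~\ref{sec: necessity} and~\ref{sec: sufficiency}; they are independent of each other and use no result of~\cite{DCH}.

The only earlier proof that we know is the original one.
From \cite[\S5]{DCH} we take the idea of testing $\phi^*$ on a coproduct of free algebras on one generator and looking at the multilinear part.
That argument first reduces to operads without constants.
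It then presents coproducts of algebras as coequalizers, splits each term into a multilinear and a nonlinear summand, checks that all the maps respect the splittings, and computes the multilinear summands of the coequalizers.
Here these steps are replaced by Lemmas~\ref{lem: two adjunctions} and~\ref{lem: coefficients}, and no coproduct of algebras is ever computed.
Grading by occurrences of variables is, of course, the classical device of multilinearization.
Proposition~\ref{prop: rigidity} is also similar in spirit to Fresse's theorem that connected graded cogroups in algebras over an operad are free in characteristic zero~\cite{Fresse}.

Sufficiency is proved in \cite[\S6]{DCH} by separate diagram chases for associativity, functoriality, the unit, and the counit.
Behind it lies the principle that a right adjoint lifts along an invertible morphism of monads, for which see Johnstone~\cite{Johnstone} and Kelly~\cite{KellyDoctrinal}.
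We claim no novelty for that principle, but we do not invoke it, since the direct argument is brief.
Before~\cite{DCH}, Templeton~\cite{Templeton} had found the right adjoint from operads to cyclic operads, and Ward~\cite[Proposition~7.9]{Ward} had given a more restrictive sufficient condition.

\subsection*{Conventions}
Throughout, $(\cE,\otimes,\mathbf{1})$ is a complete and cocomplete closed symmetric monoidal category, with internal hom $[-,-]$ and initial object $\varnothing$.
We put $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
Associativity and unit isomorphisms are suppressed.

\section{Operads and algebras}
\label{sec: operads}
Everything in this section is standard; see \cite{KellyOperads,Rezk} for one color and \cite{BergerMoerdijk,WhiteYau} for several.

\subsection{Collections}
Let $\sA$ and $\sB$ be sets of colors.
A \emph{$\sB$-object} is an object of $\cE^{\sB}$.
A \emph{$(\sB,\sA)$-collection} $X$ is a family of objects $X(c_1,\dots,c_m;a)$ of $\cE$, for $m\in\NN$, $c_i\in\sB$, and $a\in\sA$, with an action of the symmetric groups permuting the inputs $c_i$.
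We call $m$ the \emph{arity}.
Such a collection sends a $\sB$-object $Z$ to the $\sA$-object
\begin{equation}\label{eq: evaluation}
(X\cp Z)_a=\coprod_{m\in\NN}\Bigl(\,\coprod_{c_1,\dots,c_m\in\sB}X(c_1,\dots,c_m;a)\otimes Z_{c_1}\otimes\dots\otimes Z_{c_m}\Bigr)_{\Sigma_m}.
\end{equation}
For a collection $Y$ with outputs in $\sB$, the same formula defines the \emph{composition product} $X\cp Y$, once the $Z_{c_i}$ are replaced by the $Y(-;c_i)$ and multiplied by Day convolution.
This product is associative and unital.
It preserves all colimits in the first variable and reflexive coequalizers in the second.

\subsection{Modules and algebras}
An \emph{$\sA$-colored operad} $\cP$ is a monoid for $\cp$ in $(\sA,\sA)$-collections.
A \emph{left $\cP$-module} is a collection $X$ with an action $\cP\cp X\to X$, and a \emph{$\cP$-algebra} is an $\sA$-object with such an action.
If a $(\sB,\sA)$-collection $X$ is a left $\cP$-module, then $X\cp Z$ is a $\cP$-algebra for each $\sB$-object $Z$.
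The category $\algebras{\cP}$ has all small colimits \cite[Proposition~4.2.1]{WhiteYau}.

Replacing everything outside arity one by $\varnothing$ gives an operad $\un{\cP}$ with a map $j:\un{\cP}\to\cP$.
For a left $\un{\cP}$-module or a $\un{\cP}$-algebra $Y$, form the reflexive coequalizer
\begin{equation}\label{eq: induction}
\cP\cp\un{\cP}\cp Y\rightrightarrows\cP\cp Y\longrightarrow\cP\cp_{\un{\cP}}Y
\end{equation}
of the two actions of $\un{\cP}$.
It inherits a left $\cP$-action, and $\cP$-equivariant maps out of it correspond to $\un{\cP}$-equivariant maps out of $Y$.
In other words, $\cP\cp_{\un{\cP}}(-)$ is left adjoint to the forgetful functor.

\subsection{Restriction}
Let $\cQ$ be a $\sB$-colored operad.
A \emph{map of operads} $(f,\phi):\cP\to\cQ$ consists of a function $f:\sA\to\sB$ and maps
\[
\cP(a_1,\dots,a_m;a)\to\cQ(f(a_1),\dots,f(a_m);f(a))
\]
preserving permutations, units, and composition.
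Write $f^*$ for reindexing of the output color, so that $(f^*Z)_a=Z_{f(a)}$ and $(f^*X)(-;a)=X(-;f(a))$.
This is the functor called $\bar f\cp(-)$ in~\cite{DCH}.
Through $\phi$, it turns left $\cQ$-actions into left $\cP$-actions, and so it underlies restriction functors
\[
\phi^*:\algebras{\cQ}\to\algebras{\cP}
\qquad\text{and}\qquad
\un{\phi}^*:\algebras{\un{\cQ}}\to\algebras{\un{\cP}}.
\]
The operads $\un{\cP}$ and $\un{\cQ}$ are just small $\cE$-categories, and their algebras are enriched functors to $\cE$.
Hence $\un{\phi}^*$ always has a right adjoint $\un{\phi}_*$, the right Kan extension \cite[Chapter~4]{KellyBook}:
\[
(\un{\phi}_*Y)_b=\int_{a\in\un{\cP}}[\cQ(b;f(a)),Y_a].
\]

\section{Main theorem}
\label{sec: main}
From now on, $(f,\phi):\cP\to\cQ$ is a map from an $\sA$-colored operad to a $\sB$-colored operad.

\begin{definition}[{\cite[Definition~3.2]{DCH}}]
The \emph{extension morphism} is the map of left $\cP$-modules
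\[
e:\cP\cp_{\un{\cP}}f^*\un{\cQ}\longrightarrow f^*\cQ
\]
that extends the $\un{\cP}$-equivariant map $f^*j:f^*\un{\cQ}\to f^*\cQ$.
When $e$ is invertible, $(f,\phi)$ is called a \emph{categorical extension}.
\end{definition}

For a $\sB$-object $Z$, the functor $(-)\cp Z$ commutes with $f^*$ and with the coequalizer~\eqref{eq: induction}.
So, naturally in $Z$, we may identify $e\cp Z$ with the map of $\cP$-algebras
\begin{equation}\label{eq: e at Z}
\cP\cp_{\un{\cP}}\un{\phi}^*(\un{\cQ}\cp Z)\longrightarrow\phi^*(\cQ\cp Z)
\end{equation}
that extends $f^*(j\cp Z)$.
Both halves of the proof start from this description.

As in~\cite{DCH}, we say that \emph{coproducts are conservative} in $\cE$ if $u\amalg v$ can be invertible only when $u$ and $v$ both are.

\begin{theorem}[{\cite[Theorem~3.4]{DCH}}]
\label{thm: necessary}
Assume that coproducts are conservative in $\cE$.
If $\phi^*$ has a right adjoint, or merely preserves finite coproducts, then $(f,\phi)$ is a categorical extension.
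\end{theorem}

The converse needs no further assumption on $\cE$, and it identifies the right adjoint.

\begin{theorem}[{\cite[Construction~3.5, Lemma~3.7, and Theorem~3.8]{DCH}}]
\label{thm: sufficient}
For a categorical extension $(f,\phi)$, the adjunction $\un{\phi}^*\dashv\un{\phi}_*$ lifts to an adjunction $\phi^*\dashv\phi_*$ between $\cQ$-algebras and $\cP$-algebras.

Explicitly, let $\cA$ be a $\cP$-algebra, let $R=\un{\phi}_*\cA$, and let $\epsilon:\un{\phi}^*R\to\cA$ be the counit.
The action $\cQ\cp R\to R$ is the map of $\un{\cQ}$-algebras adjoint to
\begin{equation}\label{eq: action}
\phi^*(\cQ\cp R)\xrightarrow{(e\cp R)^{-1}}\cP\cp_{\un{\cP}}\un{\phi}^*(\un{\cQ}\cp R)\longrightarrow\cP\cp_{\un{\cP}}\cA\longrightarrow\cA.
\end{equation}
Here the second map comes from the $\un{\cQ}$-action on $R$ followed by $\epsilon$, and the third from the $\cP$-action on $\cA$.
\end{theorem}

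\section{Examples}
\label{sec: examples}
The first example shows how the counit dictates the operations on the coextension, which is the mechanism of Section~\ref{sec: sufficiency}.

\begin{example}
Over a field $\mathbf{k}$, let $\cP$ govern commutative algebras and let $\cQ$ govern commutative algebras with a derivation $\partial$.
Then $\cP(1)=\mathbf{k}$ and $\cQ(m)=\mathbf{k}[\partial]^{\otimes m}$, and $\cP\to\cQ$ is a monoidal extension.
The object $R=[\mathbf{k}[\partial],\cA]$ consists of sequences $x=(x_0,x_1,\dots)$ in $\cA$, with $\partial$ the shift and $\epsilon(x)=x_0$.
If $\epsilon$ is to be multiplicative and $\partial$ a derivation, we must have
\[
(xy)_m=\epsilon\,\partial^m(xy)=\sum_{i=0}^m\binom{m}{i}x_iy_{m-i}.
\]
This is the algebra of Hurwitz series, Keigher's cofree differential algebra~\cite{Keigher}.
\end{example}

The second shows that the hypothesis on $\cE$ cannot be deleted from Theorem~\ref{thm: necessary}.

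\begin{example}
Let $\cE$ be the poset $\{0<1\}$ with $\otimes=\min$.
Let $\cQ(0)=0$ and $\cQ(m)=1$ for $m\geq1$, and let $\cP=\un{\cQ}$.
Each object of $\cE$ has exactly one algebra structure over each of these operads, so restriction is an isomorphism of categories.
Yet in arity two the extension morphism is $0\to1$.
\end{example}

\section{Necessity of the criterion}
\label{sec: necessity}
We deduce Theorem~\ref{thm: necessary} from a statement about the single operad $\cP$.
In this section, a \emph{module} is a $(\sB,\sA)$-collection with a left $\cP$-action.

\begin{definition}
A module $X$ is \emph{additive} if the functor $X\cp(-):\cE^{\sB}\to\algebras{\cP}$ preserves finite coproducts, including the empty one.
\end{definition}

\begin{proposition}
\label{prop: rigidity}
Assume that coproducts are conservative in $\cE$.
If a map of additive modules is invertible in arity one, then it is invertible.
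\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: necessary}]
As a functor of $Z$, the source of~\eqref{eq: e at Z} is a composite of three left adjoints, and the target is the free $\cQ$-algebra functor followed by $\phi^*$.
Thus $e$ is a map of additive modules.
Since $\un{\cP}$ and $f^*\un{\cQ}$ live in arity one, the arity one part of $e$ is the canonical isomorphism $\un{\cP}\cp_{\un{\cP}}f^*\un{\cQ}\to f^*\un{\cQ}$.
Apply Proposition~\ref{prop: rigidity}.
\end{proof}

\subsection{Graded algebras}
Fix $n\geq1$.
The category $\cE^{\NN^n}$ of graded objects $U=(U^d)_{d\in\NN^n}$ is again complete, cocomplete, and closed symmetric monoidal, with
\[
(U\otimes V)^d=\coprod_{d'+d''=d}U^{d'}\otimes V^{d''}
\]
and with the symmetry of $\cE$.
The inclusion of $\cE$ in degree zero and its retraction $\Tot U=\coprod_dU^d$ are strong symmetric monoidal and preserve colimits, so they commute with $\cp$.

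Place $\cP$ and its modules in degree zero, and call a $\cP$-algebra in $\cE^{\NN^n}$ a \emph{graded algebra}.
This is a family of objects $\cC_a^d$ with equivariant, unital, and associative structure maps
\begin{equation}\label{eq: graded}
\cP(a_1,\dots,a_m;a)\otimes\cC_{a_1}^{d_1}\otimes\dots\otimes\cC_{a_m}^{d_m}\longrightarrow\cC_a^{d_1+\dots+d_m}.
\end{equation}
By Section~\ref{sec: operads}, applied to $\cE^{\NN^n}$, graded algebras have coproducts.
For a module $X$ and a graded $\sB$-object $Z$, we get a graded algebra $X\cp Z$ and a natural isomorphism of $\cP$-algebras
\begin{equation}\label{eq: tot}
\Tot(X\cp Z)\cong X\cp\Tot Z.
\end{equation}

Let $D=\{0,1\}^n\subset\NN^n$.
If a sum of degrees lies in $D$, then so do all of its partial sums.
We may therefore define a \emph{truncated algebra} just as we did a graded one, keeping only the objects with degree in $D$ and only the structure maps and axioms whose target has degree in $D$.
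Forgetting the other degrees gives a functor $\tau$ from graded algebras to truncated algebras.

\begin{lemma}
\label{lem: two adjunctions}
Both of the functors
\[
\algebras{\cP}\xleftarrow{\ \Tot\ }\{\text{graded algebras}\}\xrightarrow{\ \tau\ }\{\text{truncated algebras}\}
\]
preserve coproducts.
If coproducts are conservative in $\cE$, then $\Tot$ also reflects them.
\end{lemma}
\begin{proof}
We exhibit right adjoints.
Given a $\cP$-algebra $\cA$, put a copy of $\cA$ in every degree and use its structure maps for~\eqref{eq: graded}.
Because $\otimes$ distributes over coproducts, a homomorphism $\Tot\cC\to\cA$ is a family of maps $\cC^d\to\cA$ commuting with the maps~\eqref{eq: graded}.
That is precisely a homomorphism from $\cC$ to this graded algebra.

Given a truncated algebra, put the terminal object in every degree outside $D$.
Each missing structure map has terminal target, so it exists uniquely, and each missing axiom holds for the same reason.
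Likewise, a homomorphism from $\cC$ to the resulting graded algebra involves neither data nor conditions in degrees outside $D$.
So it is precisely a homomorphism from $\tau\cC$ to the given truncated algebra.

Suppose now that coproducts are conservative.
Then $\Tot$ reflects isomorphisms, since $\Tot u=u^d\amalg\coprod_{d'\neq d}u^{d'}$ for each $d$.
If $\Tot$ sends a family $\cC_i\to\cC$ to a coproduct diagram, then it inverts the comparison map $\coprod_i\cC_i\to\cC$, which is therefore invertible.
\end{proof}

\subsection{From one variable to several}
Fix colors $b_1,\dots,b_n\in\sB$, not necessarily distinct, and let $\delta_1,\dots,\delta_n$ be the standard basis of $\NN^n$.
Let $Z_i$ be the graded $\sB$-object which is $\mathbf{1}$ in color $b_i$ and degree $\delta_i$, and is $\varnothing$ elsewhere.
Put $Z=Z_1\amalg\dots\amalg Z_n$.

\begin{lemma}
\label{lem: coefficients}
Naturally in the module $X$, and for each $a\in\sA$:
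\begin{enumerate}
\item $(X\cp Z)_a$ is $X(b_1,\dots,b_n;a)$ in degree $(1,\dots,1)$;
\item $(X\cp Z_i)_a$ is $X(\,;a)$ in degree $0$, is $X(b_i;a)$ in degree $\delta_i$, and is $\varnothing$ in the other degrees belonging to $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding~\eqref{eq: evaluation} gives
\[
(X\cp Z)_a=\coprod_{m\in\NN}\Bigl(\,\coprod_{g:[m]\to[n]}X(b_{g(1)},\dots,b_{g(m)};a)\Bigr)_{\Sigma_m},
\]
where the summand indexed by $g$ has degree $\delta_{g(1)}+\dots+\delta_{g(m)}$.
This degree is $(1,\dots,1)$ exactly when $g$ is a bijection.
The group $\Sigma_n$ permutes the bijections freely and transitively, which proves (1).
For (2), the $m$th term of~\eqref{eq: evaluation} for $X\cp Z_i$ has degree $m\delta_i$, and this lies in $D$ only for $m=0,1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: rigidity}]
Let $u:X\to Y$ be a map of additive modules which is invertible in arity one.
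Its arity zero part is $X\cp\varnothing\to Y\cp\varnothing$.
This is a map between initial $\cP$-algebras, so it is invertible as well.

Take any $n\geq 1$ and any $b_1,\dots,b_n\in\sB$, and define $Z_i$ and $Z$ as above.
By~\eqref{eq: tot} and additivity, $\Tot$ sends the family $X\cp Z_i\to X\cp Z$ to a coproduct diagram.
By Lemma~\ref{lem: two adjunctions}, the family is itself a coproduct diagram, and it remains one after applying $\tau$.
The same holds for $Y$.
Thus, in the category of truncated algebras,
\[
\tau(u\cp Z)=\coprod_{i=1}^n\tau(u\cp Z_i).
\]
Since $u$ is invertible in arities zero and one, each map on the right is invertible by Lemma~\ref{lem: coefficients}(2).
Hence so is the map on the left.
By Lemma~\ref{lem: coefficients}(1), its component in color $a$ and degree $(1,\dots,1)$ is
\[
u:X(b_1,\dots,b_n;a)\to Y(b_1,\dots,b_n;a).\qedhere
\]
\end{proof}

\section{Sufficiency of the criterion}
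\label{sec: sufficiency}
Assume in this section that $e$ is invertible.
Fix a $\cP$-algebra $\cA$, and let $R=\un{\phi}_*\cA$, with counit $\epsilon$.
For every $\un{\cQ}$-algebra $Y$ we then have a bijection
\begin{equation}\label{eq: kan}
\Hom_{\un{\cQ}}(Y,R)\xrightarrow{\ \cong\ }\Hom_{\un{\cP}}(\un{\phi}^*Y,\cA),
\qquad g\mapsto\epsilon\circ f^*g.
\end{equation}
Write $\eta$ and $\mu$ for the unit and multiplication of the monad $\cQ\cp(-)$ on $\sB$-objects.

\begin{definition}
Let $\cB$ be a $\cQ$-algebra.
A map of $\sB$-objects $g:\cB\to R$ is \emph{admissible} if $g$ is a map of $\un{\cQ}$-algebras and $\epsilon\circ f^*g:\phi^*\cB\to\cA$ is a map of $\cP$-algebras.
\end{definition}

By this definition, \eqref{eq: kan} matches the admissible maps $\cB\to R$ with the elements of $\Hom_{\cP}(\phi^*\cB,\cA)$.

\begin{lemma}
\label{lem: admissible}
\leavevmode
\begin{enumerate}
\item Let $h:\cB'\to\cB$ be a map of $\cQ$-algebras and $g:\cB\to R$ a map of $\sB$-objects.
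If $g$ is admissible, then so is $gh$.
The converse holds if $h$ has a section as a map of $\sB$-objects.
\item Every map of $\sB$-objects $Z\to R$ has exactly one admissible extension along $\eta:Z\to\cQ\cp Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (1) holds because homomorphisms compose.
For the converse, consider algebras over any monad $T$, with all actions written $\lambda$.
If $h$ and $gh$ are homomorphisms, then
\[
g\circ\lambda\circ Th=g\circ h\circ\lambda=\lambda\circ Tg\circ Th.
\]
When $h$ has a section we can cancel $Th$, so $g$ is a homomorphism.
Apply this to $g$ and $h$ with $T=\un{\cQ}\cp(-)$, and then to $\epsilon\circ f^*g$ and $f^*h$ with $T=\cP\cp(-)$.

For (2), we have bijections
\begin{align*}
\{\text{admissible maps }\cQ\cp Z\to R\}
&\cong\Hom_{\cP}(\phi^*(\cQ\cp Z),\cA)
&&\text{by~\eqref{eq: kan}}\\
&\cong\Hom_{\un{\cP}}(\un{\phi}^*(\un{\cQ}\cp Z),\cA)
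&&\text{as~\eqref{eq: e at Z} is invertible}\\
&\cong\Hom_{\un{\cQ}}(\un{\cQ}\cp Z,R)
&&\text{by~\eqref{eq: kan}}\\
&\cong\Hom_{\cE^{\sB}}(Z,R)
&&\text{by freeness.}
\end{align*}
They send $g$ successively to $\epsilon\circ f^*g$, to $\epsilon\circ f^*(g\circ(j\cp Z))$, to $g\circ(j\cp Z)$, and to $g\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sufficient}]
Let $\alpha:\cQ\cp R\to R$ be the admissible map with $\alpha\eta=\id_R$.
Consider a $\cQ$-algebra $\cB$ with action $\lambda$, and any map of $\sB$-objects $g:\cB\to R$.
We claim that
\begin{equation}\label{eq: key}
g\text{ is admissible}
\iff g\lambda\text{ is admissible}
\iff g\lambda=\alpha\circ(\cQ\cp g).
\end{equation}
The first equivalence is Lemma~\ref{lem: admissible}(1), as $\lambda:\cQ\cp\cB\to\cB$ is a homomorphism with section $\eta$.
For the second, both $g\lambda$ and $\alpha\circ(\cQ\cp g)$ extend $g$ along $\eta$, and the latter is admissible by Lemma~\ref{lem: admissible}(1).
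By Lemma~\ref{lem: admissible}(2), the former is admissible exactly when the two agree.

Taking $\cB=\cQ\cp R$ and $g=\alpha$ in~\eqref{eq: key} gives $\alpha\mu=\alpha\circ(\cQ\cp\alpha)$.
So $\phi_*\cA\coloneqq(R,\alpha)$ is a $\cQ$-algebra.
Now~\eqref{eq: key} says that the homomorphisms $\cB\to\phi_*\cA$ are exactly the admissible maps.
In particular the identity $\phi_*\cA\to R$ is admissible, so the $\un{\cQ}$-algebra underlying $\phi_*\cA$ is $\un{\phi}_*\cA$.
Moreover, \eqref{eq: kan} restricts to a bijection
\[
\Hom_{\cQ}(\cB,\phi_*\cA)\cong\Hom_{\cP}(\phi^*\cB,\cA),
\]
natural in $\cB$.
Hence $\phi^*$ has a right adjoint $\phi_*$ with these values on objects.
The effect of $\phi_*$ on morphisms, the unit, and the counit are all determined by this bijection, so they are those of $\un{\phi}^*\dashv\un{\phi}_*$.

Finally, $\alpha$ was obtained by carrying $\id_R$ backwards through the bijections in the proof of Lemma~\ref{lem: admissible}(2).
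The element of $\Hom_{\cP}(\phi^*(\cQ\cp R),\cA)$ reached on the way is the composite~\eqref{eq: action}.
\end{proof}

\end{document}
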